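\documentclass[reprint,amsmath,amssymb,aps,prd]{revtex4-1}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\stat}[1]{\medskip\noindent\textbf{#1.}\ }
\newcommand{\prf}{\smallskip\noindent\textit{Proof.}\ }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Scalar Curvature as the Intrinsic Time of Closed Universes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An intrinsic time for closed vacuum universes is built from the scalar curvature of space, without a background metric. Among local second-order clocks, only the scalar curvature gives an elliptic lapse equation for all expanding data of negative curvature. In this time the constraints reduce to one fully nonlinear scalar equation. It is solved on every closed three-manifold and for every conformal class of negative Yamabe type. The slices on which the clock runs forward are parametrized exactly by an open, fibrewise convex domain of the reduced phase space, and a necessary and sufficient condition is found for all momenta to be allowed. The reduced Hamiltonian is positive and strictly convex in the momenta, and its flow is equivalent to the Einstein equations. A rescaled energy is shown to be monotone. For a positive cosmological constant, future-complete orbits are obtained.
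\end{abstract}

\maketitle

\section{Introduction}

A spatially closed universe has no outside clock, so its time must be read from the canonical data~\cite{Kuchar}. Since the work of Baierlein, Sharp and Wheeler~\cite{BSW} it has been hoped that the three-geometry alone can do this. In homogeneous models the logarithm of the volume serves the purpose~\cite{Misner}. Without symmetry, the established reduction uses an extrinsic time, York's mean curvature~\cite{York,FM1,FM2}.

The intrinsic schemes~\cite{OSY,ISY} take time from the determinant of the metric and solve the Hamiltonian constraint by a square root. Arbuzov and Pavlov~\cite{AP} defined a global time of this type on a closed manifold by averaging against a static background metric, and wrote a reduced Hamiltonian for it. The square root, however, re-enters the momentum constraint. We know of no theorem that solves all the constraints in these schemes, or that identifies the data on which the clock advances.

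A different intrinsic time is known in geometry. Slices of constant intrinsic curvature foliate $(2+1)$-dimensional spacetimes of constant curvature~\cite{BBZ} and flat $(3+1)$-dimensional spacetimes~\cite{Smith}, apart from degenerate cases. For hyperbolic three-manifolds the analogous foliation is a Hamiltonian flow~\cite{Mazzoli}. None of these settings contains gravitational waves.

In this paper we carry out an exact intrinsic-time reduction of the full $(3+1)$-dimensional vacuum equations in the sector of negative Yamabe type. No symmetry or closeness to a background is assumed. Section~\ref{S:adm} fixes the notation. Section~\ref{S:local} examines the time of Ref.~\cite{AP} and singles out the scalar curvature. The global time is defined in Sect.~\ref{S:global}. The main result, the solution of the constraints on an exactly described domain, is in Sect.~\ref{S:red}. The equations of motion are derived in Sect.~\ref{S:eq} and checked on a perturbed Friedmann universe in Sect.~\ref{S:fried}. Section~\ref{S:times} treats other slicings, the energy and the far future. Section~\ref{S:disc} compares the results with earlier work. The a priori estimates are proved in the Appendix.

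\section{ADM variables. Notations}\label{S:adm}

Let $\Sigma$ be a closed, connected, oriented three-manifold. All fields are smooth. We consider the vacuum equations with $\Lambda\ge0$, in the units $c=16\pi G_N=1$. The spatial metric is $\gamma$, and $k=\frac12\pounds_{\bf n}\gamma$ is minus the extrinsic curvature. A dot between tensors means full contraction.

For a symmetric tensor $X$ put
\be
Q(X)=\tfrac12\big[(\tr X)^2-|X|^2\big],\quad P(X)=(\tr X)\gamma-X .
\ee
Thus $Q$ is the second elementary symmetric function of the eigenvalues, and $P$ is its gradient. The form $Q$ has signature $(1,5)$. Its future cone is
\[
\Gamma=\{X:\ Q(X)>0,\ \tr X>0\}.
\]
If $X\in\Gamma$, then $|X|<\tr X$, so $P(X)$ is positive definite. The reversed Cauchy--Schwarz inequality reads
\be\label{rcs}
P(X)\cdot Y\ge2\sqrt{Q(X)Q(Y)},\qquad X,Y\in\Gamma ,
\ee
with equality only for proportional $X,Y$. Hence $\Gamma$ is convex and $\sqrt Q$ is concave on it. Adding a nonnegative tensor to $X\in\Gamma$ keeps it in $\Gamma$ and does not decrease $Q$.

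The momentum density is $\pi=-\sqrt\gamma\,P(k)$, and the constraints are
\be\label{con}
\mathcal H:=\sqrt\gamma\,\big(2\Lambda-R-2Q(k)\big)=0,\quad \dv P(k)=0 .
\ee
With lapse $N$ and zero shift the evolution equations are
\be\label{adm}
\begin{split}
\dot\gamma&=2Nk,\\
\dot k&=\nabla^2N-N\big(\Ric+(\tr k)k-2k^2-\Lambda\gamma\big).
\end{split}
\ee
On the constraint surface they say that, for all variations,
\be\label{admH}
\int(\dot\gamma\cdot\delta\pi-\dot\pi\cdot\delta\gamma)=\int N\,\delta\mathcal H .
\ee
If $R<0$, then $Q(k)>0$, so either $k\in\Gamma$ everywhere or $-k\in\Gamma$ everywhere. In the first case we call the slice \emph{expanding}. The second case is its time reverse.

Let $G=\Ric-\frac12R\gamma$ be the spatial Einstein tensor, and set
\be
Av=vG-\nabla^2v .
\ee
Then $P(Av)=\nabla^2v-(\Delta v)\gamma-v\,\Ric$. This is the adjoint of the linearized scalar curvature:
\be\label{adj}
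\int v\,\delta R\,\dd\mu=\int P(Av)\cdot\delta\gamma\,\dd\mu .
\ee
The Bianchi identity gives $\dv P(Av)=-\frac12v\,\dd R$.

\section{Local intrinsic time}\label{S:local}

The time of Ref.~\cite{AP} is $T_f=-\frac23\langle\ln\sqrt{\gamma/f}\,\rangle$, where $f$ is the background metric and the mean is taken with $\dd\mu_\gamma$. Let $V_\gamma,V_f$ be the two volumes and $\rho=(V_f/V_\gamma)\sqrt{\gamma/f}$. Then
\be
T_f=-\frac23\Big[\ln\frac{V_\gamma}{V_f}+\frac1{V_f}\int\rho\ln\rho\,\dd\mu_f\Big].
\ee
The last term takes every value in $[0,\infty)$ as $\rho$ ranges over the positive functions of mean one. By Moser's theorem~\cite{Moser}, every such $\rho$ is reached by pulling $\gamma$ back by a diffeomorphism. The momentum constraint moves $\gamma$ and leaves $f$ fixed. So on a single gauge orbit $T_f$ takes every value not exceeding $-\frac23\ln(V_\gamma/V_f)$. It is not a function on superspace.

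We therefore look for a local clock made of $\gamma$ alone. In three dimensions a scalar built from $\gamma$ and its first two derivatives is an invariant function $F(G)$. Keeping $F$ constant on each slice is a second-order equation for the lapse. For $F=R$, inserting $\delta\gamma=2Nk$ in $\delta R$ and using the momentum constraint gives
\be\label{dR}
\dot R=2P(k)\cdot AN .
\ee
This is elliptic on every expanding slice with $R<0$.

\stat{Proposition 1}\textit{Let $F(G)$ be smooth on $\{R<0\}$. Suppose that $N\mapsto\delta F[2Nk]$ is elliptic for every pointwise value of $G$ and every $k\in\Gamma$ allowed by the Hamiltonian constraint. Then $F$ is a function of $R$.}

\prf Let $B=\partial F/\partial G$. In an orthonormal frame, the principal symbol at the covector $e^3$ is, up to sign,
\[
B_{11}k_{22}+B_{22}k_{11}-2B_{12}k_{12}.
\]
Any $2\times2$ block of positive trace can be completed, by a choice of $k_{33}$, to a $k\in\Gamma$ with a prescribed $Q(k)>0$. So this linear form has no zero on the half-space $k_{11}+k_{22}>0$, and it must be a multiple of $k_{11}+k_{22}$. Thus $B$ is a multiple of the metric on every plane, and hence on the whole tangent space. It follows that $F$ is constant on each hyperplane $R=\mathrm{const}$.\eop

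\section{Intrinsic global time}\label{S:global}

We use slices of constant negative scalar curvature and define
\be\label{T}
T=\frac12\ln\frac{6}{|R[\gamma]|},\quad a=e^T,\quad b=\sqrt{1+\frac{\Lambda a^2}{3}} .
\ee
The time $T$ is invariant under diffeomorphisms. Introduce rescaled variables by
\be\label{resc}
\gamma=a^2g,\qquad k=ab\,\kappa,\qquad N=\frac ab\,n .
\ee
From now on $Q$, $P$, $A$, traces and integrals refer to $g$, unless stated otherwise. The metric $g$ belongs to
\[
\mathcal M=\{g:\ R[g]=-6\}.
\]
Each conformal class with negative Yamabe constant contains exactly one such metric, and every closed three-manifold has such classes~\cite{Aubin}.

For $g\in\mathcal M$ we have $G=g+\Ric^\circ$, where $\Ric^\circ$ is the traceless Ricci tensor. Also $\tr Av=(3-\Delta)v$, and $\delta R[\varphi g]=2(3-\Delta)\varphi$. Since $3-\Delta$ is invertible, each traceless tensor is the traceless part of exactly one vector tangent to $\mathcal M$. So $T^*\mathcal M$ consists of pairs $(g,p)$ with $p$ a traceless tensor density.

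The Hamiltonian constraint becomes $Q(\kappa)=3$. Write $h=\tr\kappa$. On an expanding slice $h^2=6+|\kappa|^2\ge6+h^2/3$. Therefore
\be\label{h3}
h\ge3,\quad\text{with equality only where }\kappa=g .
\ee
By (\ref{dR}), the slices are labelled by $T$ when
\be\label{lapse}
L_\kappa n=6,\qquad L_\kappa w:=P(\kappa)\cdot Aw .
\ee

Call a field $\kappa\in\Gamma$ \emph{stable} if $L_\kappa w>0$ for some $w>0$. In that case $\varphi/w$ obeys an elliptic equation with a positive zeroth-order coefficient. The strong maximum principle then gives
\be\label{mp}
L_\kappa\varphi\ge0\quad\Longrightarrow\quad\varphi>0\ \text{ or }\ \varphi\equiv0 .
\ee
Being injective and of index zero, $L_\kappa$ is an isomorphism $C^{j+2,\alpha}\to C^{j,\alpha}$, and (\ref{lapse}) has a unique solution $n>0$. Conversely, a positive solution of (\ref{lapse}) can be taken as $w$. \emph{The stable slices are thus exactly the expanding slices on which $T$ runs forward.}

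Every symmetric tensor splits uniquely as
\be\label{split}
\kappa=g+\sigma+Av,\qquad\tr\sigma=0 ,
\ee
with $v=(3-\Delta)^{-1}(h-3)$. This is the Fischer--Marsden splitting~\cite{FMa}, shifted by $g$. Because $R$ is constant, $\dv P(\kappa)=-\dv\sigma$. The momentum constraint therefore says only that $\sigma$ is transverse, whatever $v$ may be. What remains is the scalar equation
\be\label{main}
Q(g+\sigma+vG-\nabla^2v)=3,\qquad\kappa\in\Gamma .
\ee
It takes the place of the Lichnerowicz--York equation. It changes the momentum and leaves the metric untouched.

\section{Hamiltonian reduction and deparametrization}\label{S:red}

Call $\bar v$ a \emph{barrier} for a traceless $\sigma$ if $\bar\kappa=g+\sigma+A\bar v$ satisfies $\bar\kappa\in\Gamma$ and $Q(\bar\kappa)>3$ everywhere. Let $\mathcal P_g$ be the set of traceless $\sigma$ that have a barrier.

\stat{Theorem 1}\textit{Let $g\in\mathcal M$.}

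(a) \textit{The set $\mathcal P_g$ is convex and $C^0$-open. It contains every $\sigma$ with $\sup|\sigma|\,\sup|\Ric^\circ|<3$.}

(b) \textit{Equation (\ref{main}) has a stable solution if and only if $\sigma\in\mathcal P_g$. This solution is unique, is smooth, and depends smoothly on $(g,\sigma)$. It is pointwise the smallest function for which $\kappa\in\Gamma$ and $Q(\kappa)\ge3$.}

(c) \textit{For this solution, the functional
\be\label{W}
W(g,\sigma)=3\int v\,\dd\mu=\int(h-3)\,\dd\mu
\ee
is strictly convex in $\sigma$, is nonnegative, and vanishes only at $\sigma=0$.}

(d) \textit{Suppose that $Aw\in\Gamma$ for some function $w$. Then $\mathcal P_g$ contains all traceless tensors, and every solution of (\ref{main}) is stable. If there is no such $w$, then (\ref{main}) has no solution at all for the transverse traceless tensor $\sigma=\Ric^\circ$.}

\prf (a) Barriers can be averaged, since $\sqrt Q$ is concave. The barrier condition is plainly open. Put $s=\sup|\sigma|/\sqrt6$ and $r=\sup|\Ric^\circ|/\sqrt6$. For a constant $\bar v=c>0$,
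\[
Q(\bar\kappa)=3(1+c)^2-\tfrac12|\sigma+c\,\Ric^\circ|^2 .
\]
So $c$ is a barrier if $2c+c^2>(s+cr)^2$. When $0<sr<\frac12$, take $c=s/r$. When $r=0$, take $c$ large. When $s=0$, take $c$ small.

(b) Let $v$ be a stable solution, with $L_\kappa w>0$. Then
\[
Q(\kappa+\varepsilon Aw)=3+\varepsilon L_\kappa w+O(\varepsilon^2),
\]
so $v+\varepsilon w$ is a barrier for small $\varepsilon>0$. Next let $v'$ give $\kappa'\in\Gamma$ with $Q(\kappa')\ge3$. By (\ref{rcs}),
\be\label{cmp}
L_\kappa(v'-v)=P(\kappa)\cdot\kappa'-6\ge0 .
\ee
Hence $v'\ge v$ by (\ref{mp}). This proves minimality, and uniqueness follows.

For existence let $\sigma\in\mathcal P_g$. Choose barriers $\bar v_0$ for $0$ and $\bar v_1$ for $\sigma$. Then $\bar v_t=(1-t)\bar v_0+t\bar v_1$ is a barrier for $t\sigma$. Let $I$ be the set of $t\in[0,1]$ for which $t\sigma$ has a stable solution $v_t$.

We have $0\in I$, since $v_0=0$ gives $L_g=2(3-\Delta)$. The linearization of (\ref{main}) is $L_\kappa$, and stability is an open condition. So $I$ is open, by the implicit function theorem and elliptic regularity.

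For $t\in I$, (\ref{h3}) gives $(3-\Delta)v_t\ge0$. Together with minimality this yields
\[
0\le v_t\le\bar v_t .
\]
The Appendix shows that a bound on $|v_t|$ bounds all its derivatives. So if $t_j\to t$ with $t_j\in I$, a subsequence of $v_{t_j}$ converges smoothly to a solution $v$ for $t\sigma$. Its tensor $\kappa$ has $h\ge3$ and lies in $\Gamma$.

Put $w=\bar v_t-v\ge0$. The computation (\ref{cmp}) gives $L_\kappa w>0$. At a zero of $w$ we would have $L_\kappa w=-P(\kappa)\cdot\nabla^2w\le0$. Hence $w>0$, and the limit is stable. Thus $I$ is closed and $1\in I$. Smooth dependence on parameters follows from the implicit function theorem in each $C^{j,\alpha}$, together with uniqueness.

(c) The sign follows from (\ref{h3}) and the uniqueness of the splitting (\ref{split}). Let $v_0,v_1$ be the stable solutions for $\sigma_0\ne\sigma_1$, and let $0<t<1$. The function $v^t=(1-t)v_0+tv_1$ gives the tensor $\kappa^t=(1-t)\kappa_0+t\kappa_1\in\Gamma$, with $Q(\kappa^t)\ge3$. So the stable solution for $(1-t)\sigma_0+t\sigma_1$ lies below $v^t$. If it equalled $v^t$, the equality case of (\ref{rcs}) would give $\kappa_0=\kappa_1$, and so $\sigma_0=\sigma_1$. Integration gives strict convexity.

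(d) If $Aw\in\Gamma$, then $(3-\Delta)w>0$, so $w>0$. By (\ref{rcs}), $L_\kappa w>0$ for every $\kappa\in\Gamma$. A large multiple of $w$ is a barrier for any given $\sigma$. Conversely, for $\sigma=\Ric^\circ$ we have $\kappa=G+Av=A(1+v)$. So a solution supplies $w=1+v$.\eop

The choice $w=1$ works whenever $|\Ric^\circ|^2<6$. This includes all $g\in\mathcal M$ of negative sectional curvature, for which $G$ is positive definite. Over these metrics we obtain \emph{all} expanding solutions of the constraints, with arbitrarily large momenta.

The other case of (d) also occurs. On the product of a surface of curvature $-3$ with a circle, the circle component of $P(Aw)$ is minus the surface Laplacian of $w$. It cannot be positive everywhere.

We now compute the symplectic potential $\Theta=\int\pi\cdot\dd\gamma$. Let $V$ be the volume of $g$, and define the reduced momentum
\be
p^{ij}=a^2b\,\sqrt g\,\sigma^{ij}.
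\ee
From (\ref{resc}) and (\ref{split}),
\[
\pi=b\sqrt g\,\big(\sigma-2g-P(Av)\big),\qquad\dd\gamma=a^2(\dd g+2g\,\dd T).
\]
By (\ref{adj}), the term $P(Av)$ pairs to zero with vectors tangent to $\mathcal M$. Since $\tr P(\kappa)=2h$, we get
\[
\Theta=\int p\cdot\dd g-4a^2b\,\dd V-4a^2b\,(3V+W)\,\dd T .
\]
Now $\dd(a^2b)/\dd T=a^2(3b-1/b)$. Therefore
\be\label{theta}
\Theta=\int p\cdot\dd g-H\,\dd T-\dd(4a^2bV),
\ee
with the reduced Hamiltonian
\be\label{H}
H(T,g,p)=4a^2\Big[\,b\,W\Big(g,\frac{p}{a^2b\sqrt g}\Big)+\frac{V(g)}{b}\Big].
\ee
It is defined on the open set
\[
\mathcal D=\{(T,g,p):\ g\in\mathcal M,\ p\in a^2b\sqrt g\,\mathcal P_g\}.
\]
By Theorem~1, $H$ is positive, invariant under diffeomorphisms, and strictly convex in $p$. The fibres of $\mathcal D$ exhaust the cotangent spaces as $T\to\infty$. Since $p$ is traceless, $\int p\cdot\dd g$ is the canonical form of the conformal variables used in Ref.~\cite{AP}.

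\section{Hamiltonian equations of motion}\label{S:eq}

A dot over a symbol now means $\dd/\dd T$. Hamilton's equations state that
\be\label{ham}
\int(\dot g\cdot\delta p-\dot p\cdot\delta g)=\delta H
\ee
for all variations within $T^*\mathcal M$ at fixed $T$. They preserve $\dv p=0$. Indeed, for $\delta=\pounds_X$ the right side vanishes, and the left side is $-\frac{\dd}{\dd T}\int p\cdot\pounds_Xg$.

\stat{Theorem 2}\textit{The points of $\mathcal D$ with $\dv p=0$ are in bijection with the stable expanding vacuum data of constant negative scalar curvature. Through each of them passes a unique maximal smooth solution of (\ref{ham}). These solutions are exactly the vacuum spacetimes
\be\label{metric}
\dd s^2=a^2\big(-b^{-2}n^2\,\dd T^2+g(T)\big),\qquad g(T)\in\mathcal M,
\ee
with expanding slices and $n>0$.}

\prf The bijection follows from (\ref{split}) and Theorem~1(b).

Take one such data set and its maximal development~\cite{CBG}. Write nearby slices as graphs over the initial one. By the Gauss equation, the scalar curvature of a graph is a second-order operator on the height function. By (\ref{dR}), its linearization is a constant multiple of the isomorphism $L_\kappa$. The implicit function theorem gives a locally unique smooth family of slices with $R=-6e^{-2T}$. Their lapse solves (\ref{lapse}) and is positive, so they form a foliation. Carrying the coordinates along the normals, we get a metric (\ref{metric}).

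The slices of any vacuum metric (\ref{metric}) are stable, by (\ref{lapse}). So it defines a curve in $\mathcal D$ with $\dv p=0$. Variations within $\mathcal D$ have $\delta\mathcal H=0$. By (\ref{admH}), the velocity of the curve lies in the kernel of $\dd\Theta$ on $\mathcal D$. By (\ref{theta}), this gives (\ref{ham}).

Equation (\ref{ham}) determines the velocity uniquely. To see this, let $(\xi,\eta)$ be the difference of two velocities at one point. Testing with $\delta g=0$ shows that $\xi$ is pure trace. As $\xi$ is tangent to $\mathcal M$, it vanishes. Then $\eta$ is traceless and orthogonal to all $\delta g$, so $\eta=0$.

Hence any solution of (\ref{ham}) with $\dv p=0$ has, at each instant, the velocity of the Einstein curve through the same point. It therefore satisfies (\ref{adm}) with the lapse (\ref{lapse}).

Finally, two solutions with the same initial point are developments of the same data. They embed in the maximal development. Their slices agree near the initial time by the local uniqueness above, and the zero shift fixes the coordinates. The set of times at which the two solutions agree is thus open and closed.\eop

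In the variables (\ref{resc}), the equations of motion (\ref{adm}) are
\begin{align}
\dot g&=2(n\kappa-g),\label{eg}\\
b^2\dot\kappa&=-An+b^2n\,(3g-h\kappa+2\kappa^2)-(2b^2-1)\kappa,\label{ek}
\end{align}
with $n=6L_\kappa^{-1}1$. No Lagrange multiplier remains.

\section{A perturbed Friedmann universe}\label{S:fried}

A hyperbolic metric $g_0$ with $p=0$ is a stationary solution, with $\kappa=g_0$ and $n=1$. It is the open Friedmann model with compact slices.

Equation (\ref{main}) can be written as
\[
2(3-\Delta)v+Q(\sigma+Av)=0 .
\]
So $v=O(\sigma^2)$, and integration gives $W=\frac14\int|\sigma|^2\dd\mu+O(\sigma^3)$. Let $\psi$ be a transverse traceless perturbation of $g_0$. The second variation of the Yamabe functional~\cite{Besse} gives
\[
V=V(g_0)+\frac1{16}\int\psi\cdot(-\Delta-2)\psi\,\dd\mu+O(\psi^3).
\]
The quadratic part of (\ref{H}) is therefore
\[
H_2=\frac1{a^2b}\int\frac{|p|^2}{\sqrt{g_0}}+\frac{a^2}{4b}\int\psi\cdot(-\Delta-2)\psi\,\dd\mu .
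\]
In the proper time $\dd\tau=(a/b)\,\dd T$ it yields
\[
\partial_\tau(a^3\partial_\tau\psi)=a(\Delta+2)\psi .
\]
This is the usual equation for gravitational waves in an open universe.

\section{Relations between times. The energy}\label{S:times}

Along the normals, proper time and intrinsic time are related by $\dd\tau=(a/b)\,n\,\dd T$. The next statement shows that the curvature also dates slices outside the foliation.

\stat{Proposition 2}\textit{Let $S$ be a closed connected spacelike hypersurface in (\ref{metric}) with scalar curvature $R_S<0$. Put $T_S=\frac12\ln(6/|R_S|)$. Then on $S$
\[
\min T_S\le T\le\max T_S .
\]
In particular, if $R_S$ is constant, then $S$ is one of the slices.}

\prf Where $T|_S$ is smallest, $S$ touches a slice from the future, so $k_S\ge k$. There $k_S\in\Gamma$ and $Q_\gamma(k_S)\ge Q_\gamma(k)$. By (\ref{con}), $T_S\le T$ at that point. By connectedness $k_S\in\Gamma$ on all of $S$. Where $T|_S$ is largest, $k\ge k_S$. So $Q_\gamma(k)\ge Q_\gamma(k_S)$, and $T\le T_S$ there.\eop

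The Hamiltonian is not conserved. Consider instead the rescaled energy
\be
E=\frac{bH}{4a^2}=V+b^2W .
\ee
Since $g$ minimizes the Yamabe functional in its class, $V=|Y/6|^{3/2}$, where $Y$ is the Yamabe constant of the slice.

\stat{Theorem 3}\textit{Along every solution of Theorem~2, $E\ge V$ and
\be\label{mono}
\dot E=-\int(h-3)\big[\,b^2+1+(3b^2-1)\,n\,\big]\dd\mu .
\ee
In particular $\dot E\le-(E-V)\le0$. The energy is constant on an interval only if the spacetime is there the open Friedmann model.}

\prf Equation (\ref{eg}) shows that $\dd\mu$ changes at the rate $(nh-3)\,\dd\mu$. Hence $\dot V=\int(nh-3)\,\dd\mu$. Using $\dot h=\tr\dot\kappa-\dot g\cdot\kappa$ and (\ref{ek}), we find
\[
b^2\dot h=\Delta n-3n+h+b^2n\,(9-h^2).
\]
Therefore
\[
b^2\dot W=\int\big[h-3n-3b^2(n+1)(h-3)\big]\dd\mu .
\]
Adding $\dot V$ and $2(b^2-1)W$ gives (\ref{mono}). The inequalities follow from $h\ge3$, $n>0$ and $b\ge1$.

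If $\dot E=0$ on an interval, then $\kappa=g$ there. So $n=1$ and $\dot g=0$. Now (\ref{ek}) gives $G=g$, and $g$ is hyperbolic.\eop

We turn to the far future for $\Lambda>0$. Friedrich~\cite{Friedrich} showed that any metric $\hat g_0$ on $\Sigma$, together with any transverse traceless tensor, are the data at conformal infinity of a vacuum metric
\be\label{fg}
\dd s^2=\frac3{\Lambda x^2}\big(-\dd x^2+\hat g_x\big),\qquad0<x<x_0 .
\ee
Here $\hat g_x$ is smooth up to $x=0$, which we place in the future.

\stat{Theorem 4}\textit{Suppose that $\hat g_0$ has Yamabe constant $Y_\infty<0$. Then a neighbourhood of infinity in (\ref{fg}) is described by a solution of (\ref{ham}) on a half-line $T>T_0$. Along it $E$ decreases to $|Y_\infty/6|^{3/2}$.}

\prf Put $\varepsilon=\sqrt{3/\Lambda}\,e^{-T}$. The graph $x=\varepsilon e^{-\varphi}$ has the induced metric $e^{2T}g_{\varepsilon,\varphi}$, where
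\[
g_{\varepsilon,\varphi}=e^{2\varphi}\hat g_{\varepsilon e^{-\varphi}}-\varepsilon^2\,\dd\varphi\otimes\dd\varphi .
\]
Extend $\hat g_x$ smoothly to small negative $x$. For $\varepsilon\ne0$, the Gauss equation shows that $R[g_{\varepsilon,\varphi}]$ contains no third derivatives of $\varphi$. The same is clear at $\varepsilon=0$. So $(\varepsilon,\varphi)\mapsto R[g_{\varepsilon,\varphi}]$ is a smooth map from an open subset of $\mathbb R\times C^{2,\alpha}$ to $C^\alpha$.

Choose $\varphi_0$ with $g_\infty=e^{2\varphi_0}\hat g_0\in\mathcal M$. The derivative in $\varphi$ at $(0,\varphi_0)$ is the isomorphism $4(3-\Delta_{g_\infty})$. We obtain a smooth family $\varphi_\varepsilon$ with $R=-6$.

For small $\varepsilon$ we have $\partial_\varepsilon(\varepsilon e^{-\varphi_\varepsilon})>0$. So the graphs foliate a neighbourhood of infinity, with $T$ increasing to the future. Their mean curvature never vanishes and their volume diverges, so they are expanding. Theorem~2 applies.

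Finally, $V\to V(g_\infty)$. By Theorem~3, $E$ converges and $\int^\infty(E-V)\,\dd T<\infty$. So $E$ has the same limit as $V$.\eop

\section{Discussion and conclusions}\label{S:disc}

We have replaced the time of Ref.~\cite{AP} by a function on superspace and completed the reduction for it. All four constraints are solved, the lapse is positive, and the reduced flow is the Einstein flow. The domain $\mathcal D$ cannot be enlarged, since its transverse points already account for all expanding slices on which this clock runs forward.

The reduced variables are those of Fischer and Moncrief~\cite{FM1,FM2}, and Theorem~3 is the intrinsic counterpart of their monotone Hamiltonian. Their construction needs a slice of constant mean curvature. In ours the mean curvature is variable, and the physical metric is part of the free data. The ellipticity of (\ref{dR}) comes from the definiteness of $\pi$. This is also the condition used by Bartnik and Fodor~\cite{BF} in their local thin sandwich theorem.

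The idea of using curvature as a time is due to Refs.~\cite{BBZ,Smith}. Hypersurfaces of prescribed scalar curvature in a given spacetime were studied by Gerhardt~\cite{Gerhardt}. Mazzoli~\cite{Mazzoli} found the total mean curvature as the Hamiltonian for foliations of hyperbolic ends by surfaces. Up to a volume term, (\ref{H}) is the same quantity in a theory with local degrees of freedom. The proof of Theorem~4 follows the method of Mazzeo and Pacard~\cite{MP} for asymptotically hyperbolic spaces. To our knowledge, the formulation (\ref{main}) of the constraints and Theorems~1--3 are new.

The results have definite limits. They concern vacuum slices of negative Yamabe type, so they cover every topology but not, for example, the round sphere or the flat torus. We do not claim that every spacetime has a stable slice. Nor do we claim that every orbit exists for all $T$: an orbit may meet a singularity or reach the boundary of $\mathcal D$. Whether the latter can happen in a regular region of spacetime is left open.

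\section*{Appendix}

Let $v$ be a smooth solution of (\ref{main}) with $|v|\le C_0$. We bound all its derivatives. Constants $C$ and symbols $O(\cdot)$ depend only on $g$, $C_0$ and norms of $\sigma$.

The gradient argument follows Chou and Wang~\cite{CW}. The second-order argument adapts the Euclidean method of Warren and Yuan~\cite{WY} and Qiu~\cite{Qiu}, with a Jacobi inequality for the trace as in Refs.~\cite{Qiu,SY}. The Sobolev inequality is derived from a theorem of Serre~\cite{Serre}.

Write $P=P(\kappa)$, $D=\det P$ and $|\xi|_P^2=P^{ij}\xi_i\xi_j$. In an eigenframe $P_i=h-\kappa_i$. The equation gives $h^2-\kappa_i^2\ge6$ and $3+\kappa_1^2=P_2P_3$, together with its permutations. Hence
\be\label{alg}
\frac3h\le P_i\le2h,\qquad P_i(3+\kappa_i^2)=D,\qquad D\ge2h .
\ee
The last bound follows by summing $D\ge3P_i$. Differentiating $Q(\kappa)=3$ gives
\be\label{diff}
P\cdot\nabla_l\kappa=0,\qquad P\cdot\Delta\kappa=|\nabla\kappa|^2-|\nabla h|^2 .
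\ee

$\bullet$ \textit{The gradient.} Put $u=-v$, so that $\nabla^2u=\kappa+O(1)$. From (\ref{diff}) and the Ricci identity,
\be\label{third}
P^{ij}\nabla_i\nabla_j\nabla_lu=O\big(h(1+|\nabla u|)\big).
\ee
Let $\phi(u)=-\frac12\ln(C_0+1-u)$. Then $\phi'$ and $\phi''-\phi'^2$ lie between positive constants. Consider a maximum point of
\[
Z=\ln|\nabla u|+\phi(u).
\]
We may assume that $q=|\nabla u|\ge1$ there, and we take $e_1=\nabla u/q$.

The condition $\nabla Z=0$ gives $u_{1i}=-\phi'q^2\delta_{1i}$. If $q$ is large, then $\kappa_{11}<0$, so $P^{11}>h$. Using (\ref{third}) and $P\cdot\nabla^2u=6+O(h)$, we get
\begin{align*}
0\ge P\cdot\nabla^2Z&\ge q^{-2}P^{ij}(u_{li}u_{lj}-2u_{1i}u_{1j})\\
&\qquad+\phi''q^2P^{11}-Ch\\
&\ge(\phi''-\phi'^2)\,q^2P^{11}-Ch .
\end{align*}
So $q\le C$ at the maximum, and $|\nabla v|\le C$ everywhere.

$\bullet$ \textit{The Jacobi inequality.} With the gradient bounded, commuting derivatives gives
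\begin{gather*}
\nabla_l\kappa_{ij}-\nabla_i\kappa_{lj}=O(1),\qquad\dv P=O(1),\\
\Delta\kappa-\nabla^2h=O(h).
\end{gather*}
By (\ref{diff}),
\be\label{simons}
P\cdot\nabla^2h\ge|\nabla\kappa|^2-|\nabla h|^2-Ch^2 .
\ee
Work in an eigenframe at one point. For each $l$ put $t_i=\nabla_l\kappa_{ii}$ and
\[
S_l=t_l^2+m\sum_{i\ne l}t_i^2 ,
\]
where $m\in(2,3)$ will be fixed below. For $i\ne l$, the components $\nabla_i\kappa_{il}$ and $\nabla_i\kappa_{li}$ equal $t_i+O(1)$. Hence $|\nabla\kappa|^2\ge\sum_lS_l-C$.

Let $x_i=P_i/h$ and $x=x_l$. Then $\sum x_i=2$, and $|\kappa|<h$ gives $\sum x_i^2<2$. These relations imply $0<x<\frac43$. Also $\sum t_i=\nabla_lh$, and $\sum x_it_i=0$ by (\ref{diff}). For any real $\lambda$, the Cauchy--Schwarz inequality gives
\begin{align*}
(\nabla_lh)^2&=\Big(\sum_i(1-\lambda x_i)t_i\Big)^2\\
&\le S_l\Big[(1-\lambda x)^2+\frac1m\sum_{i\ne l}(1-\lambda x_i)^2\Big].
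\end{align*}
The bracket is at most
\[
\frac{m+2-2\lambda\big(2+(m-1)x\big)+\lambda^2\big(2+(m-1)x^2\big)}{m}.
\]
The minimum of this over $\lambda$ is $1-x\,\theta_m(x)$, where
\[
\theta_m(x)=\frac{(m-1)\big(4+(m-3)x\big)}{m\big(2+(m-1)x^2\big)} .
\]
For $m=3$, the inequality $\theta_m(x)(1+\frac76x)>\frac76$ reduces to $\frac76(3-4x+3x^2)<4$. This holds on all of $[0,\frac43]$. By compactness it holds there also for some $m<3$, which we now fix.

Then $1-x\theta_m\le(1+\frac76x)^{-1}$, so $S_l\ge(1+\frac76x_l)(\nabla_lh)^2$. Summing over $l$, we obtain
\[
|\nabla\kappa|^2-|\nabla h|^2\ge\frac7{6h}|\nabla h|_P^2-C .
\]
Put $\ell=\ln h>1$. By (\ref{simons}), $P\cdot\nabla^2\ell\ge\frac16|\nabla\ell|_P^2-Ch$. By (\ref{alg}), $|\dv P\cdot\nabla\ell|\le C\sqrt h\,|\nabla\ell|_P$. Therefore
\be\label{jac}
\dv(P\nabla\ell)\ge\tfrac1{12}|\nabla\ell|_P^2-Ch .
\ee

$\bullet$ \textit{A determinant inequality.} Serre's theorem (Theorem~2.3 of Ref.~\cite{Serre}) gives, for a smooth, compactly supported, nonnegative symmetric matrix field $B$ on $\mathbb R^3$,
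\[
\int\sqrt{\det B}\,\dd y\le c\Big(\int|\mathrm{Div}B|\,\dd y\Big)^{3/2},
\]
with a universal constant $c$. Let $U$ be a smooth nonnegative symmetric tensor on $\Sigma$. Let $\Psi:\Sigma\to\mathbb R^3$ be a smooth map with Jacobian $J$. We claim that
\be\label{serre}
\int\sqrt{|J|\det U}\,\dd\mu\le c\Big(\int|\dv(U\nabla\Psi)|\,\dd\mu\Big)^{3/2}.
\ee
Let $B$ be the push-forward under $\Psi$ of the matrix-valued measure $\dd\Psi\,U\,\dd\Psi^{T}\dd\mu$. Integration by parts shows that $\mathrm{Div}B$ is the push-forward of $\dv(U\nabla\Psi)\,\dd\mu$. By the area formula $B\ge B_0\,\dd y$, where
\[
B_0(y)=\sum_{\Psi(z)=y,\ J(z)\ne0}\frac{\dd\Psi\,U\,\dd\Psi^T}{|J|}(z).
\]
Apply Serre's theorem to mollifications of $B$ and use Fatou's lemma. This bounds $\int\sqrt{\det B_0}\,\dd y$ by the right side of (\ref{serre}).

Each term of $B_0$ has determinant $\det U/|J|$. By Minkowski's determinant inequality, $\sqrt{\det}$ is superadditive on nonnegative $3\times3$ matrices. A second use of the area formula gives (\ref{serre}).

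$\bullet$ \textit{The Sobolev inequality.} Fix an embedding $\iota:\Sigma\to\mathbb R^d$, and put
\[
\Phi=\big(\iota,\ \dd\iota(\nabla v)\big):\Sigma\to\mathbb R^{2d}.
\]
Then $\dd\Phi(X)=\big(\dd\iota X,\,-\dd\iota(\kappa X)+O(|X|)\big)$. So the metric induced by $\Phi$ is uniformly equivalent to $3g+\kappa^2=DP^{-1}$, whose determinant is $D^2$. Consequently the Jacobian of $\Phi$ is at least $D/C$, and $|\nabla\Phi|_P^2\le CD$.

By (\ref{alg}), $(P_i\kappa_i)^2\le2hD$. Using also (\ref{third}) and $\dv P=O(1)$, we find
\[
|\dv(P\nabla\Phi)|\le C(h+|P\kappa|)\le C\sqrt{hD}.
\]
Let $f>0$ be smooth. Apply (\ref{serre}) with $U=f^4P$ to the projections of $\Phi$ on all coordinate three-planes, and add the results. By the Cauchy--Binet formula,
\[
\Big(\int Df^6\dd\mu\Big)^{2/3}\le C\int\sqrt D\,f^3\big(|\nabla f|_P+\sqrt h\,f\big)\dd\mu .
\]
The Cauchy--Schwarz inequality and $D\ge2h$ now give
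\be\label{sob}
\Big(\int hf^6\dd\mu\Big)^{1/3}\le C\int\big(|\nabla f|_P^2+hf^2\big)\dd\mu .
\ee

$\bullet$ \textit{The second derivatives.} Since $h=3+3v-\Delta v$, we have $\int h\,\dd\mu\le C$. Integrating (\ref{jac}) gives $\int|\nabla\ell|_P^2\,\dd\mu\le C$. With $|\nabla\ell|\le\sqrt h\,|\nabla\ell|_P$ and $\ell\le h$, it follows that
\be\label{start}
\int h\ell\,\dd\mu=\int\big[(3+3v)\ell+\nabla v\cdot\nabla\ell\big]\dd\mu\le C .
\ee
Multiply (\ref{jac}) by $\ell^{s-1}$, where $s\ge2$, and integrate by parts. For $f=\ell^{s/2}$ this gives
\[
\int|\nabla f|_P^2\,\dd\mu\le Cs\int hf^2\,\dd\mu .
\]
By (\ref{sob}), the norms in $L^s(h\,\dd\mu)$ satisfy
\[
\|\ell\|_{3s}\le(Cs)^{1/s}\|\ell\|_s .
\]
Iterating with $s=2\cdot3^j$, we obtain
\[
\sup\ell\le C\|\ell\|_2\le C(\sup\ell)^{1/2}\|\ell\|_1^{1/2}.
\]
By (\ref{start}), $\sup\ell\le C$. Since $|\kappa|<h$, the Hessian of $v$ is bounded.

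$\bullet$ \textit{Higher derivatives.} By (\ref{alg}), the equation $\sqrt{Q(\kappa)}=\sqrt3$ is now uniformly elliptic. It is also concave in the second derivatives. The Evans--Krylov theorem and the Schauder estimates~\cite{GT} bound $v$ in every $C^{j,\alpha}$. This is the estimate used in Theorem~1.

\end{document}
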